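\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The index of an umbilic on a saddle surface,\\ via the Umlaufsatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent\small{\bf Abstract}. Fontenele and Xavier proved that the
principal directions of a $C^2$ surface in $\mathbb R^3$ have non-positive
index at any point with a negatively curved punctured neighborhood. We give
a short proof. The index is computed on a Jordan curve that the Gauss map
wraps $d\geq 1$ times around a circle, and it equals $(1-d)/2$. Beyond
calculus and the elementary topology of the plane, the only tool is the
fact that the tangent of a Jordan curve makes one turn.
\end{quote}

\section{Introduction.}

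Away from its umbilics, a $C^2$ surface in $\mathbb R^3$ carries two
continuous fields of principal directions. Their rotation around an
isolated umbilic is measured by a half-integer, the Poincar\'e-Hopf index.
This note gives a short proof of the following theorem of Fontenele and
Xavier \cite{FX}.

\begin{thm}\label{main}
Let $q$ be a point of a $C^2$ surface $M\subset\mathbb R^3$ whose Gaussian
curvature is negative on $M-\{q\}$. Then each of the two fields of
principal directions on $M-\{q\}$ has index $j\leq 0$ at $q$.
\end{thm}

Every non-positive half-integer occurs, as we recall at the end. Without a
hypothesis on the curvature there is no upper bound at all, even in class
$C^\infty$: see Ando and Umehara \cite{AU}, who simplify the counterexamples
to the Loewner and Carath\'eodory conjectures announced by Alp\"oge, with
credit to J.-P. Smith.

The proof in \cite{FX} expresses $2j$ through the index of the gradient of
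an auxiliary function. Poincar\'e-Bendixson theory shows that this index
can be positive only at a local extremum, and extrema are excluded by
proving that the Gauss map is open at $q$. G\'alvez, Mira and Tassi
\cite[Section 4]{GMT} treat real analytic graphs of non-positive curvature.
At an isolated umbilic they use the same two steps, with a partial
derivative of the graphing function as the auxiliary function and a theorem
of Hartman and Nirenberg \cite{HN} in place of openness.

Neither step is needed here. We surround $q$ by a curve along which the
normal makes a constant angle with the normal at $q$. The tangent of this
curve makes one turn. The tangent of its spherical image makes $d\geq1$
turns in the opposite sense, because the curvature is negative. Up to
homotopy, the differential of the Gauss map is the reflection in a
principal direction, so that direction turns by the average of the two
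amounts:
\begin{equation}\label{formula}
j=\frac{1-d}{2}.
\end{equation}

The ingredients have precedents. Lemma \ref{reflection} is a version, for
matrices that need not be symmetric, of an index formula of \cite{FX}. The
auxiliary function of \cite{FX} also depends on the angle between the
normal and a fixed vector, but that vector is tilted away from the normal
at $q$; it is by removing the tilt that we get a closed level curve. Arcs
of level curves are used to measure rotation in \cite{GMT}, and passing to
a component of the preimage of a small disc is a standard device in
Sto\"\i low's theory of open maps. Finally, we claim no novelty for
(\ref{formula}) itself. It is familiar for minimal surfaces and, as far as
we recall, relations of this kind for smoother saddle surfaces belong to
the classical literature (see \cite{S} and the survey \cite{R}, with which
we have not compared the details). What is offered is the short route to
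it in class $C^2$.

\section{An index formula for matrices of negative determinant.}

Identify $\mathbb R^2$ with $\mathbb C$, and let $D$ be an open disc
centered at $0$. Closed curves are parametrized by $[0,1]$, and $w(v)$
denotes the winding number about $0$ of a closed curve $v$ in
$\mathbb C-\{0\}$.

We recall the definition of the index $j$ at $0$ of a continuous line field
$L$ on $D-\{0\}$. Take a counterclockwise Jordan curve $\gamma$ in $D$
surrounding $0$, and a continuous function $\theta$ such that
$e^{i\theta(t)}$ spans $L(\gamma(t))$. Then
$j=(\theta(1)-\theta(0))/2\pi$; equivalently, $2j=w(e^{2i\theta})$. This
number does not depend on $\gamma$, and on a surface it may be computed in
any chart \cite{H2}.

A real $2\times2$ matrix with negative determinant has eigenvalues
$\lambda>0>\mu$. We call the eigenspace of $\lambda$ its {\it positive
eigenline}. It depends continuously on the matrix.

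\begin{lem}\label{reflection}
Let $A$ be a continuous field of real $2\times 2$ matrices on $D-\{0\}$
with $\det A<0$, and let $j$ be the index at $0$ of its positive
eigenlines. If $\gamma$ is as above and $v$ is a closed curve in
$\mathbb C-\{0\}$, then
$$2j=w(v)+w\big(A(\gamma)\,v\big).$$
\end{lem}

\noindent{\bf Proof.} Let $e^{i\theta(t)}$ span the positive eigenline at
$\gamma(t)$, and let $R(t):u\mapsto e^{2i\theta(t)}\bar u$ be the
reflection in this line. In the basis $(e^{i\theta},ie^{i\theta})$,
$$
A(\gamma)=\begin{pmatrix}\lambda&*\\0&\mu\end{pmatrix},\qquad
R=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Every convex combination of these two matrices is triangular with non-zero
diagonal entries, hence invertible. So the linear homotopy from
$A(\gamma)v$ to $Rv$ avoids $0$, and
$w(A(\gamma)v)=w(e^{2i\theta}\bar v)=2j-w(v)$. \qed

\section{A Jordan curve that is mapped onto a circle.}

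\begin{lem}\label{curve}
Let $G:D\to\mathbb C$ be a $C^1$ map with $G(0)=0$ and $\det dG<0$ on
$D-\{0\}$. Then there is a regular $C^1$ Jordan curve $\gamma$ in $D$,
surrounding $0$ counterclockwise, such that
$$G(\gamma(t))=\varepsilon e^{-i\varphi(t)},$$
where $\varepsilon>0$ is a constant and $\varphi$ is a $C^1$ function with
$\varphi'>0$.
\end{lem}

\noindent{\bf Proof.} By the inverse function theorem, the zeros of $G$ in
$D-\{0\}$ are isolated, hence countable. So some closed disc $B\subset D$
centered at $0$ has no zero of $G$ on its boundary. Fix
$0<\varepsilon<\min_{\partial B}|G|$, and let $\Omega$ be the connected
component of $\{z\in B:|G(z)|\leq\varepsilon\}$ that contains $0$.

Wherever $|G|=\varepsilon$ the differential $dG$ is invertible, so
$\varepsilon$ is a regular value of $|G|$. Since $\Omega$ does not meet
$\partial B$, it is a compact connected region bounded by finitely many
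disjoint regular $C^1$ Jordan curves, on which $|G|=\varepsilon$. Let
$\gamma$ be the outer one (the one through a point of $\Omega$ farthest
from $0$), traversed counterclockwise. It surrounds the interior of
$\Omega$, and in particular the point $0$.

Let $\nu=-i\gamma'$ be the outward normal. The basis $(\nu,\gamma')$ is
positive, so its image $(dG\,\nu,\,(G\circ\gamma)')$ is a negative basis.
The second image vector is tangent to the circle of radius $\varepsilon$
about $0$. The first points out of this circle, because $|G|$ has positive
derivative in the direction $\nu$. Hence $G\circ\gamma$ runs clockwise
along the circle with non-zero speed. \qed

\section{The Gauss map and the proof of Theorem \ref{main}.}

We use the Umlaufsatz (\cite{H1}; see also \cite[Chapter VII]{Ha}):
{\it if $\gamma$ is a counterclockwise regular $C^1$ Jordan curve in the
plane, then $w(\gamma')=1$.}

Take $q$ as the origin, and let $P$ be the orthogonal projection of
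$\mathbb R^3$ onto $T_qM=\mathbb C$. Near $q$, the restriction of $P$ to
$M$ is a chart; let $X:D\to M$ be its inverse. Let $N$ be a unit normal
field on $X(D)$, which is of class $C^1$. Replacing $N$ by $-N$ if
necessary, we may assume that the given field of principal directions
belongs to the positive eigenvalue of $dN$. Set
$$G=P\circ N\circ X:D\to\mathbb C,$$
so that $G(0)=0$. At $p=X(z)$, the map $dN_p$ is an endomorphism of $T_pM$,
and
$$dG_z=(P|_{T_pM})\circ dN_p\circ(P|_{T_pM})^{-1}.$$
Thus $\det dG_z$ is the Gaussian curvature at $p$, which is negative for
$z\neq0$. Moreover, the given principal directions, read in the chart, are
the positive eigenlines of $dG$.

Let $\gamma$ and $\varphi$ be as in Lemma \ref{curve}. Since
$G\circ\gamma$ is closed and $\varphi'>0$, the number
$d=(\varphi(1)-\varphi(0))/2\pi$ is a positive integer. The curve
$dG\,\gamma'=(G\circ\gamma)'=-i\varepsilon\varphi'e^{-i\varphi}$ has
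winding number $-d$. Lemma \ref{reflection}, with $A=dG$ and $v=\gamma'$,
now gives
$$2j=w(\gamma')+w(dG\,\gamma')=1-d\leq0.$$
This proves (\ref{formula}) and Theorem \ref{main}. \qed

\vskip10pt

\noindent{\bf Remarks.} i) For an integer $d\geq1$, the graph of
$f(z)=\mathrm{Re}\,z^{d+1}$ has negative curvature off the origin. Here
$\nabla f=(d+1)\bar z^{\,d}$ and $G=\pm\nabla f/\sqrt{1+|\nabla f|^2}$, so
$\gamma$ is a round circle whose image goes around $d$ times. The index is
$(1-d)/2$, and so every non-positive half-integer occurs.

ii) At the origin, the proof uses only the continuity of $G$. The theorem
therefore remains true for $C^1$ surfaces that are of class $C^2$ away
from $q$.

\begin{thebibliography}{9}

\bibitem{AU} N. Ando and M. Umehara, {\it A simple construction of smooth
counterexamples to the Loewner and Carath\'eodory conjectures},
arXiv:2610.34036.

\bibitem{FX} F. Fontenele and F. Xavier, {\it The index of isolated
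umbilics on surfaces of non-positive curvature}, Enseign. Math. {\bf 61}
(2015), 139--149; arXiv:1404.2577.

\bibitem{GMT} J. A. G\'alvez, P. Mira and M. P. Tassi, {\it Analytic saddle
spheres in $\mathbb S^3$ are equatorial}, arXiv:2303.17445.

\bibitem{Ha} P. Hartman, {\it Ordinary Differential Equations}, Wiley, New
York, 1964.

\bibitem{HN} P. Hartman and L. Nirenberg, {\it On spherical image maps
whose Jacobians do not change sign}, Amer. J. Math. {\bf 81} (1959),
901--920.

\bibitem{H1} H. Hopf, {\it \"Uber die Drehung der Tangenten und Sehnen
ebener Kurven}, Compositio Math. {\bf 2} (1935), 50--62.

\bibitem{H2} H. Hopf, {\it Differential Geometry in the Large}, Lecture
Notes in Math. {\bf 1000}, Springer, Berlin, 1983.

\bibitem{R} \`E. R. Rozendorn, {\it Surfaces of negative curvature}, in
Geometry III, Encyclopaedia Math. Sci. {\bf 48}, Springer, Berlin, 1992,
87--178.

\bibitem{S} H. Schilt, {\it \"Uber die isolierten Nullstellen der
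Fl\"achenkr\"ummung und einige Verbiegbarkeitss\"atze}, Compositio Math.
{\bf 5} (1938), 239--283.

\end{thebibliography}

\end{document}
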